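# Sandpile Groups and Cycle-Code Hulls of Random Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the Sylow $p$-subgroup of the sandpile group of a dense random bipartite graph, for every prime $p$ and every ratio between the sizes of the two parts. A limit was previously known for odd $p$ and ratios above $1/p$. We settle the case $p=2$, where the answer differs from the one for Erdős–Rényi graphs, and we describe the transition at $1/p$. Below that ratio we find further thresholds at $1/p^2,1/p^3,\dots$ and determine the group between and at all of them. For example, for ratios above $1/2$ the binary cycle code has trivial hull with limiting probability $0.2097\ldots$, half of the Erdős–Rényi value.

## 1 Introduction

The *sandpile group* of a connected graph is the cokernel of its reduced Laplacian. Its order is the number of spanning trees. Its $2$-rank is the dimension of the bicycle space, that is, of the *hull* $C\cap C^\perp$ of the binary cycle code $C$; see [6, Ch. 14].

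Wood [13] proved that the Sylow $p$-subgroup of the sandpile group of a dense Erdős–Rényi graph converges to an explicit distribution $\mu_p$. Mészáros [8] obtained the same limit for random regular graphs, except when $p=2$ and the degree is even.

Bipartite graphs behave differently. For parts of sizes $m\le n$, Koplewitz [7] found a threshold at $m/n=1/p$ and determined the $p$-rank up to a bounded error. Fulman, Kaplan, Singhal and Warnaar [4] formulated a conjecture on the limiting distribution of the group, and Singhal [12] determined the limit above the threshold for odd $p$. To our knowledge, the following questions have remained open.

- (Q1) What is the limiting distribution above the threshold when $p=2$?
- (Q2) What happens at the threshold?
- (Q3) What is the structure of the group below the threshold?

We answer all three. For $p=2$ and ratios above $1/2$, a group $G$ of rank $r$ occurs with limiting probability $2^{r-1}\mu_2(G)$. The transition at $1/p$ has width $\sqrt n$ and a Gaussian profile. For ratios between $p^{-j-1}$ and $p^{-j}$ with $j\ge1$, the degree sequence prescribes the first $j$ layers of the group. What remains after multiplication by $p^j$ has law $\mu_p$, even for $p=2$.

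We do not use the method of moments. Instead, we resample the edges at a bounded number of vertices and show that a small Schur complement becomes equidistributed. Related arguments that expose a few rows of a symmetric matrix appear in [2, 3] and, for Laplacians, in [9]. We use the decoupling technique of Costello, Tao and Vu [2] and an argument of Odlyzko [10].

**Outline.** Section 2 treats cokernels of symmetric $p$-adic matrices. Section 3 introduces the rescaled Laplacians that describe the layers of the sandpile group. Section 4 shows that these matrices have no sparse approximate kernel vectors. Section 5 contains the resampling argument. In Section 6 we prove the main result, Theorem 6.1, and derive its consequences.

## 2 Cokernels of Symmetric Matrices

This section collects the linear algebra that we need and identifies the limiting distributions.

**Notation 2.1.** Throughout, $p$ is a fixed prime. For an $h\times h$ matrix $E$ over $\mathbb Z_p$ we put $\operatorname{coker}E=\mathbb Z_p^h/E\mathbb Z_p^h$, and $\operatorname{diag}E$ is the vector of its diagonal entries. For a $\mathbb Z_p$-module $G$ let $\operatorname{rk}G=\dim G/pG$. The Hamming weight of a vector $y$ is $|y|$.

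We use three standard facts:

- Taking the Schur complement of a principal block that is invertible over $\mathbb Z_p$ preserves the cokernel.
- A symmetric matrix of rank $r$ over a field has a nonsingular principal $r\times r$ submatrix.
- For symmetric $E$ we have $y^{\mathsf T}Ey\equiv(\operatorname{diag}E)\cdot y\pmod 2$.

Let $P_h(G)$ be the probability that a Haar-random symmetric $h\times h$ matrix over $\mathbb Z_p$ has cokernel $G$.

**Theorem 2.2** ([1, Thm. 2], summed over pairings). For every finite abelian $p$-group $G$,
$$\lim_{h\to\infty}P_h(G)=\mu_p(G):=\frac{\#\{\text{symmetric perfect pairings }G\times G\to\mathbb C^*\}}{|G|\,|\mathrm{Aut}\,G|}\prod_{i\ge0}(1-p^{-2i-1}).$$

For $p=2$, let $P_h^{\rm ev}(G)$ be the same probability conditioned on all diagonal entries being even. To compute it, we count forms whose radical contains a given subspace and apply Möbius inversion, as is done for hulls of codes in [11] and [5, Sec. 2].

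**Proposition 2.3.** Let $p=2$ and $r=\operatorname{rk}G$. Then $P^{\rm ev}_h(G)=2^rP_h(G)$ if $r\equiv h\pmod2$, and $P_h^{\rm ev}(G)=0$ otherwise.

*Proof.* Condition on the reduction modulo $2$, and suppose that it has corank $r$. In both ensembles, the Schur complement of a maximal invertible principal block is twice a Haar symmetric $r\times r$ matrix. It therefore suffices to compare the coranks of uniform symmetric and uniform alternating matrices over $\mathbb F_2$.

A given $i$-dimensional subspace lies in the radical with probability $2^{-hi+\binom i2}$ in the symmetric case, and with $2^i$ times this probability in the alternating case. By Möbius inversion in the lattice of subspaces, the respective probabilities of being nonsingular are $f_h(1)$ and $f_h(2)$, where
$$f_h(z)=\sum_{i=0}^h(-1)^i\,2^{i(i-1)-hi}{h\brack i}_2z^i .$$
The identity $(2^i-1){h\brack i}_2=(2^h-1){h-1\brack i-1}_2$ gives
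$$f_h(1)=f_h(2)+(1-2^{-h})f_{h-1}(2).$$
Alternating matrices have even rank. Thus $f_h(2)=0$ for odd $h$, and hence $f_h(1)=f_h(2)$ for even $h$. The probabilities of corank $r$ in the two cases are
$${h\brack r}_22^{-hr+\binom r2}f_{h-r}(1)\quad\text{and}\quad 2^r{h\brack r}_22^{-hr+\binom r2}f_{h-r}(2),$$
and the statement follows. ∎

The last expression is at most $4\cdot2^{-\binom r2}$, uniformly in $h$. Hence $2^{\operatorname{rk}G}\mu_2(G)$ is a probability distribution on the groups of even rank, and also on those of odd rank. The latter is the exceptional distribution of [8].

**Lemma 2.4.** If $E$ is symmetric over $\mathbb F_2$ and $Ew=\operatorname{diag}E$, then $\operatorname{rank}E\equiv w^{\mathsf T}Ew\pmod 2$.

*Proof.* Write the space as an orthogonal sum of an alternating space and of lines $\langle e\rangle$ with $e^{\mathsf T}Ee=1$. The alternating part has even rank and contributes $0$ to $w^{\mathsf T}Ew$. Since $e^{\mathsf T}Ew=e^{\mathsf T}Ee=1$, each line contributes $1$ to both sides. ∎

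**Lemma 2.5.** Let $P$ and $D$ be symmetric over $\mathbb Z_p$, and let $B$ be an $a\times b$ matrix of rank $a$ modulo $p$. Put
$$E=\begin{pmatrix}P&B\\B^{\mathsf T}&pD\end{pmatrix},\qquad E'=\begin{pmatrix}pP&B\\B^{\mathsf T}&D\end{pmatrix}.$$

(a) If $B=(I\ \ 0)$ and $D=(D_{ik})_{i,k=1,2}$ is partitioned accordingly, then $\operatorname{coker}E'\cong\operatorname{coker}(D_{22}+pF)$. Here $F$ is symmetric and depends only on $P,D_{11},D_{12}$.

(b) We have $\operatorname{rk}\operatorname{coker}E=b-a$ and $p\cdot\operatorname{coker}E\cong\operatorname{coker}E'$.

*Proof.* After a change of basis we may assume $B=(I\ \ 0)$. The leading $2a\times2a$ blocks of $E$ and $E'$ are invertible. Their Schur complements are $p(D_{22}+pF)$ and $D_{22}+pF$, respectively, where $F=D_{21}(I-pPD_{11})^{-1}PD_{12}$. Both parts follow. ∎

## 3 Rescaled Laplacians

We now introduce the random graph and separate the layers of its sandpile group.

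**Notation 3.1.** Fix $\theta\in(0,1)$ and $\alpha\in(0,1]$. Let $U$ and $W$ be disjoint sets of sizes $m$ and $n$, where $\alpha n\le m\le n$. Join each pair in $U\times W$ independently with probability $\theta$. All limits are for $n\to\infty$, uniformly in $m$, and "w.h.p." means with probability $1-o(1)$.

Let $a_w\in\{0,1\}^U$ be the neighborhood of $w\in W$. Let $d_w=|a_w|$ and $\mathbf d=(d_w)_{w\in W}$. Let $A$ be the matrix with columns $a_w$, and let $D_U$ be the diagonal matrix of the degrees in $U$.

Fix $u_0\in U$. We write $S$ for the cokernel over $\mathbb Z_p$ of the Laplacian with row and column $u_0$ deleted. The graph is connected w.h.p., and then $S$ is the Sylow $p$-subgroup of its sandpile group.

**Definition 3.2.** For $j\ge0$ let $W_j=\{w\in W: p^j\mid d_w\}$ and $n_j=|W_j|$. The **level** of the graph is $\ell=\sup\{j:n_j\ge m\}$. Let $A_j$ consist of the columns of $A$ indexed by $W_j$, and let $D_j$ be diagonal with entries $d_w/p^j$ for $w\in W_j$. The $j$-th **rescaled Laplacian** is
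$$L_j=\begin{pmatrix}Q_j&-A_j\\-A_j^{\mathsf T}&D_j\end{pmatrix},\qquad Q_j=p^j\Big(D_U-\sum_{w\notin W_j}d_w^{-1}a_wa_w^{\mathsf T}\Big).$$
Deleting row and column $u_0$ gives $\tilde L_j$.

Thus $L_0$ is the Laplacian. For $j\ge1$ the entries of $Q_j$ lie in $p\mathbb Z_p$.

**Proposition 3.3.** Let $j\ge1$, and suppose that $A_j$ with row $u_0$ deleted has rank $m-1$ modulo $p$. Then
$$\operatorname{rk}(p^{i-1}S)=n_i-m+1\quad(1\le i\le j),\qquad p^jS\cong\operatorname{coker}\tilde L_j .$$

*Proof.* The rank hypothesis passes to $A_i$ for all $i\le j$. The diagonal entries of $\tilde L_{i-1}$ indexed by $W_{i-1}\setminus W_i$ are units. Their Schur complement is
$$\begin{pmatrix}Q_i/p&-A_i\\-A_i^{\mathsf T}&pD_i\end{pmatrix}$$
with row and column $u_0$ deleted. Apply Lemma 2.5(b) and induct on $i$. ∎

**Notation 3.4.** Put $\omega=n^{1/4}$ and $s=\lfloor n^{1/5}\rfloor$. Let $\mathcal E_j$ be the event, determined by $\mathbf d$, that

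- $\theta m/2\le d_w\le(1+\theta)m/2$ for all $w$;
- $n/(2p^{j+1})\le n_{j+1}\le m-\omega$;
- $j=0$ or $n_j\ge m+\omega$.

On $\mathcal E_j$ the level is $j$. A property holds "w.h.p. on $\mathcal E_j$" if the probability that $\mathcal E_j$ occurs and the property fails is $o(1)$.

**Lemma 3.5.** For fixed $i\ge1$, the variable $n_i$ is within $o(1)$ of $\mathrm{Bin}(n,p^{-i})$ in total variation. If $p^{-j_0-1}<\alpha$, then w.h.p. one of $\mathcal E_0,\dots,\mathcal E_{j_0}$ occurs.

*Proof.* The degrees $d_w$ are independent, and each is equidistributed modulo $p^i$ up to an exponentially small error. This proves the first claim and gives $\mathbb P(|n_i-m|\le\omega)=O(\omega/\sqrt n)+o(1)$. The remaining conditions follow from Chernoff's bound. ∎

## 4 Sparse Vectors

From here through Section 5 we fix $j\le j_0$. In this section all vectors and matrices are reduced modulo $p$. The goal is to show that approximate kernel vectors of large principal submatrices of $L_j$ have many nonzero entries.

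**Notation 4.1.** Put $\beta=1-\theta(1-\theta)/4$. Let $\kappa$ be a function with $\kappa(x)\to0$ as $x\to0$, such that at most $e^{\kappa(x)n}$ vectors in $\mathbb F_p^n$ have weight at most $xn$. A vector in $\mathbb F_p^U$ is **$\varepsilon$-spread** if no value occurs in it more than $(1-\varepsilon)m$ times.

For a nonempty set $T\subseteq U$ of fixed size, $M_T$ is the principal submatrix of $L_j$ indexed by $(U\setminus T)\cup W_j$. A vector $y$ on this index set has parts $y_U$ and $y_W$, which we extend by zeros to $U$ and $W$.

Given $\mathbf d$, the columns $a_w$ are independent and uniform among the vectors of their weight. We start with a single column.

**Lemma 4.2.** Let $a\in\{0,1\}^U$ be uniform of weight $d$, where $\theta m/2\le d\le(1+\theta)m/2$. Let $y\in\mathbb F_p^U$ and $x\in\mathbb F_p$.

(a) If $y$ is not constant, then $\mathbb P(a\cdot y=x)\le\beta$.

(b) If $y$ is $\varepsilon$-spread, then $\mathbb P(a\cdot y=x)\le1/p+e^{-\Omega_\varepsilon(m)}$.

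(c) The restriction of $a$ to $U\setminus T$ lies in a given $h$-dimensional subspace with probability at most $(m+1)\beta^{m-|T|-h}$.

*Proof.* Put $\rho=d/m$. Then $\max\{\rho,1-\rho\}\le1-\rho(1-\rho)\le\beta$.

(a) Take two coordinates at which $y$ differs. With probability at least $2\rho(1-\rho)$, exactly one of them belongs to $a$. Swapping them then preserves the distribution and changes $a\cdot y$.

(b) The vector $a$ is a Bernoulli($\rho$) vector conditioned on having weight $d$, an event of probability at least $1/(m+1)$. For $\xi\in\mathbb F_p^*$ this gives
$$\big|\mathbb E\,e^{2\pi i\xi\,a\cdot y/p}\big|\le(m+1)\int_0^1\prod_{u\in U}\big|1-\rho+\rho e^{2\pi i(\phi+\xi y_u/p)}\big|\,d\phi .$$
For each $\phi$, at most one value of $y_u$ brings $\phi+\xi y_u/p$ closer than $1/(2p)$ to an integer. So at least $\varepsilon m$ factors are bounded away from $1$. Now apply Fourier inversion.

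(c) A vector of the subspace is determined by $h$ suitable coordinates. Under the Bernoulli measure, each remaining coordinate takes its prescribed value with probability at most $\beta$. Conditioning costs a factor of at most $m+1$. ∎

**Lemma 4.3.**

(a) For sufficiently small $\delta>0$, w.h.p. no $y\in\mathbb F_p^W$ satisfies $0<|y|\le\delta n$ and $|Ay|\le2s$.

(b) Let $j\ge1$, and let $\tau\in\mathbb F_p^{W_j}$ be determined by $\mathbf d$. W.h.p. on $\mathcal E_j$, every $y\in\mathbb F_p^U$ with $|A_j^{\mathsf T}y-\tau|\le s$ is constant.

*Proof.* (a) The rows of $A$ are independent, and each is orthogonal to a given nonzero $y$ with probability at most $\beta$. A union bound gives $e^{\kappa(\delta)n+o(n)}\beta^{m-2s}=o(1)$.

(b) Condition on $\mathbf d$. There are at most $(n+1)^s$ choices for the set of violated equations. Fix a small $\varepsilon>0$. By Lemma 4.2(b), the $\varepsilon$-spread vectors contribute at most
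$$(n+1)^s\,p^m\big(1/p+e^{-\Omega(m)}\big)^{n_j-s}\le2(n+1)^sp^{s-\omega}=o(1).$$
By Lemma 4.2(a), the other nonconstant vectors contribute at most $(n+1)^s\,p\,e^{\kappa(\varepsilon)n}\beta^{n_j-s}$. This is $o(1)$ for small $\varepsilon$, since $n_j\ge\alpha n$. ∎

**Proposition 4.4.** There are $\varepsilon>0$ and $0<\delta<\alpha$, independent of $T$, such that w.h.p. on $\mathcal E_j$ the matrix $M=M_T$ has the following properties.

- **(G1)** If $y\ne0$ and $|My|\le s$, then $|y_W|>\delta n$.
- **(G2)** If $p=2$, $j\ge1$ and $|My-\operatorname{diag}M|\le s$, then $|y_W|>\delta n$.
- **(G3)** If $y\ne0$ and $My=0$, then $y_U$ is $\varepsilon$-spread.

*Proof.* Since $y_U$ vanishes on $T$, it is constant only if it is zero. We may assume $|T|\le s$.

1) *(G1) and (G2) for $j\ge1$.* Here $Q_j\equiv0$. Suppose that $y$ satisfies the hypothesis of (G1) or of (G2), and that $|y_W|\le\delta n$. The rows indexed by $U\setminus T$ give $|Ay_W|\le2s$. So $y_W=0$ by Lemma 4.3(a).

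The rows indexed by $W_j$ then give $|A_j^{\mathsf T}y_U-\tau|\le s$, with $\tau=0$ for (G1) and $\tau=\operatorname{diag}D_j$ for (G2). By Lemma 4.3(b), $y_U=0$. In the first case this contradicts $y\ne0$. In the second it contradicts $|\tau|=n_j-n_{j+1}\ge2\omega>s$.

2) *(G1) for $j=0$.* We take a union bound, without conditioning on $\mathbf d$, over all $y\neq0$ with $|y_W|\le\delta n$ and $|L_0y|\le2s$. There are $e^{o(n)}$ choices for the violated equations. Lemma 4.3(a) handles the case $y_U=0$. Note that
$$(L_0y)_u=\sum_wA_{uw}(y_u-y_w),\qquad (L_0y)_w=-a_w\cdot y_U\ \text{ if }y_w=0 .$$

Fix a small $\eta>0$. If $0<|y_U|\le\eta n$, we use the independent equations at the vertices $w$ with $y_w=0$. These vectors contribute at most
$$e^{(\kappa(\delta)+\kappa(\eta))n+o(n)}\beta^{(1-\delta)n},$$
which is $o(1)$ if $\eta$ and $\delta$ are small.

If $|y_U|>\eta n$, split the support of $y_U$ into two nearly equal parts $U_1$ and $U_2$. The equations at the vertices of $U_1$ are independent, and each holds with probability at most $\beta$. Now condition on all rows of $A$ outside $U_2$. The equations at the vertices $w$ with $y_w=0$ are still independent. Each involves at least $\eta n/2-1$ independent entries with nonzero coefficients, so by Fourier inversion it holds with probability at most $1/p+e^{-\Omega(n)}$. The contribution is at most
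$$e^{\kappa(\delta)n+o(n)}\,p^m\,\beta^{\eta n/2}\,p^{-(1-\delta)n}.$$
Since $m\le n$, this is $o(1)$ when $\delta$ is small compared with $\eta$.

3) *(G3).* Condition on $\mathbf d$. If $My=0$, then $a_w\cdot y_U=0$ for all $w\in W_{j+1}$. By Lemma 4.2(a), the probability that some nonconstant vector that is not $\varepsilon$-spread satisfies these equations is at most $p\,e^{\kappa(\varepsilon)n}\beta^{n_{j+1}}$. This is $o(1)$ for small $\varepsilon$.

It remains to exclude $y_U=0$. In that case $y_W$ is supported on $W_{j+1}$. It gives a linear dependence among the columns $a_w$, $w\in W_{j+1}$, restricted to $U\setminus T$. By Lemma 4.2(c), such a dependence exists with probability at most $n(m+1)\beta^{\omega-|T|}=o(1)$. ∎

## 5 Resampling

We next resample the edges at a few vertices of $U$, keeping all degrees in $W$ fixed. This first bounds the corank of $M_T$ and then yields equidistribution.

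**Notation 5.1.** Let $\mathcal F_T$ be the $\sigma$-algebra generated by $\mathbf d$ and by all entries of $A$ outside $T\times W_j$. It determines $M_T$. For $w\in W_j$ let $X_w\in\{0,1\}^T$ be the restriction of $a_w$ to $T$. Given $\mathcal F_T$, the $X_w$ are independent, and each is uniform among the vectors of a prescribed weight.

Call $w$ **active** if $0<|X_w|<|T|$. Call $T$ **ample** if at most $\delta n/2$ vertices of $W_j$ are inactive. Fix $t_0\ge2$ with $\theta^{t_0}+(1-\theta)^{t_0}<\delta/4$. If $|T|\ge t_0$, then $T$ is ample w.h.p.

Fix $k\ge1$ and put $e(x)=\exp(2\pi ix/p^k)$. If $w$ is active and $z\in(\mathbb Z/p^k)^T$ is not constant, then $z\cdot X_w$ is not constant. There are finitely many cases, so for some $\gamma=\gamma(p,k,|T|)>0$ we have
$$|\mathbb E\,e(z\cdot X_w)|\le1-\gamma,\qquad \mathbb P(z\cdot X_w\ne z\cdot X_w')\ge\gamma, \tag{5.1}$$
where $X'_w$ is an independent copy of $X_w$. In particular, if $T$ is ample and $z_w$ is nonconstant for at least $\delta n-s$ vertices $w\in W_j$, then
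$$\Big|\mathbb E\Big[e\Big(\sum_wz_w\cdot X_w\Big)\,\Big|\,\mathcal F_T\Big]\Big|\le(1-\gamma)^{\delta n/2-s}=o(1). \tag{5.2}$$

**Proposition 5.2.** There is a constant $C_0$, independent of $T$, such that for every fixed $c$
$$\mathbb P\big(\mathcal E_j\text{ and }\operatorname{corank}(M_T\bmod p)\ge c\big)\le C_0p^{-c}+o(1).$$

*Proof.* We work modulo $p$ and may assume $c>t_0$. Let $\mathcal A$ be the event that $\mathcal E_j$ occurs, that $M_T$ satisfies (G3), and that its corank is at least $c$. For a set $T'\subseteq U\setminus T$ of size $t_0$, let $\mathcal B(T')$ be the event that some kernel vector of $M_T$ is nonconstant on $T'$.

On $\mathcal A$, property (G3) shows that $\mathcal B(T')$ holds for at least an $\varepsilon/2$ fraction of the sets $T'$. The graph is invariant in distribution under permutations of $U\setminus T$, and these permutations preserve $\mathcal A$. Hence, for any fixed $T'$,
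$$\mathbb P(\mathcal A)\le(2/\varepsilon)\,\mathbb P(\mathcal A\cap\mathcal B(T')).$$

On $\mathcal A$, the matrix $M'=M_{T\cup T'}$ has corank at least $c-t_0$. Condition on $\mathcal F_{T'}$. At a cost of $o(1)$ we may assume that $T'$ is ample and that $M'$ satisfies (G1). Let the columns of $K'$ be $c-t_0$ independent kernel vectors of $M'$.

Let $X$ be the matrix with rows $X_w\in\{0,1\}^{T'}$ for $w\in W_j$, padded with zero rows. If a kernel vector of $M_T$ restricts to $z$ on $T'$, then $Xz$ lies in the image of $M'$. Therefore $K'^{\mathsf T}Xz=0$.

Fix a nonconstant $z$. By (G1), every nonzero combination of the columns of $K'$ has more than $\delta n$ nonzero entries in $W_j$. So (5.2), with $k=1$, shows that $K'^{\mathsf T}Xz$ is asymptotically uniform. Summing over $z$ gives
$$\mathbb P(\mathcal A\cap\mathcal B(T'))\le p^{t_0}p^{-(c-t_0)}+o(1).$$
Proposition 4.4 completes the proof. ∎

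Now let $T=\{u_0,u_1,\dots,u_t\}$ and $M=M_T$. Let $X$ be the matrix with columns $X_1,\dots,X_t$, where $X_a$ is the indicator vector of the neighbors of $u_a$ in $W_j$, extended by zeros on $U\setminus T$. Then
$$\tilde L_j=\begin{pmatrix}M&F-X\\(F-X)^{\mathsf T}&C+p^j\Delta\end{pmatrix},$$
where $\Delta$ is diagonal with entries $|X_a|$. The matrices $F$ and $C$ are $\mathcal F_T$-measurable, and both vanish if $j=0$.

Let $c$ be the corank of $M$ modulo $p$. Choose an index set $I$, with complement $I'$ of size $c$, such that the principal block $M[I]$ is invertible. Let $N$ be $M[I]^{-1}$ padded with zeros. Let $K$ have the columns $e_i-NMe_i$ for $i\in I'$. Modulo $p$, these columns form a basis of $\ker M$. The Schur complement of $M[I]$ in $\tilde L_j$ is
$$\begin{pmatrix}M_1&Y\\Y^{\mathsf T}&Z\end{pmatrix},\qquad
\begin{aligned}Y&=K^{\mathsf T}(F-X),\\ Z&=C+p^j\Delta-(F-X)^{\mathsf T}N(F-X).\end{aligned}\tag{5.3}$$
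Here $M_1\equiv0\pmod p$, and $M_1$ is $\mathcal F_T$-measurable.

The diagonal of $Z$ needs special attention when $p=2$. From $NMN=N$ we get $\operatorname{diag}N\equiv N\operatorname{diag}M\pmod2$. Let $\mathbf 1_W$ be the indicator vector of $W_j$. Up to an $\mathcal F_T$-measurable constant,
$$Z_{aa}\equiv g\cdot X_a\pmod 2,\qquad\text{where }g=N\operatorname{diag}M+2^j\mathbf 1_W. \tag{5.4}$$

If $j=0$, the constant vanishes. Moreover $M\mathbf 1_W\equiv\operatorname{diag}M$, because the graph is bipartite. Since $e_i-NMe_i=0$ for $i\in I$, we obtain $g\equiv Kv$, where $v$ is the restriction of $\mathbf 1_W$ to $I'$. Thus, writing $Y_a$ for the columns of $Y$,
$$Z_{aa}\equiv v\cdot Y_a\pmod2\quad\text{for all }a\qquad(p=2,\ j=0). \tag{5.5}$$

The next result shows that there is no other constraint. Let $\mathcal G$ be the additive group of pairs $(Y,Z)$ over $\mathbb Z/p^k$, with $Y$ of size $c\times t$ and $Z$ symmetric of size $t\times t$. If $p=2$ and $j=0$, we require in addition that (5.5) holds.

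**Proposition 5.3.** Fix $t$ and $k$. Suppose that $\mathcal E_j$ occurs, $T$ is ample, $c\le t$, and $M$ satisfies (G1) and (G2). Given $\mathcal F_T$, the pair $(Y,Z)$ modulo $p^k$ is within $o(1)$ of uniform on $\mathcal G$, uniformly over all such outcomes.

*Proof.* Since $|\mathcal G|$ is bounded, it suffices to show that every nontrivial character of $\mathcal G$ has mean $o(1)$. Such a character has the form $e(\Psi)$, with
$$\Psi=\sum_{a\le b}\lambda_{ab}Z_{ab}+\sum_a\eta_a\cdot Y_a .$$
Let $\Lambda$ be the symmetric matrix over $\mathbb Z/p^k$ with $\Lambda_{ab}=\lambda_{ab}$ for $a<b$ and $\Lambda_{aa}=2\lambda_{aa}$. A vector in $(\mathbb Z/p^k)^t$ is regarded as a vector on $T$ that vanishes at $u_0$. It is then nonconstant whenever it is nonzero.

1) *Suppose $\Lambda\ne0$.* Write $\Lambda=p^f\Lambda_0$ with $f<k$, and pick a column $z$ of $\Lambda_0$ that is nonzero modulo $p$. Choose a set $V\subseteq W_j\cap I$ of $s-c$ active vertices. This is possible because $n_j\ge\alpha n$ and $\delta<\alpha$.

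Let $\Psi'$ arise from $\Psi$ by replacing the rows of $X$ indexed by $V$ with independent copies. Let $\Xi$ be the resulting difference of the two matrices. By the Cauchy–Schwarz inequality,
$$|\mathbb E\,e(\Psi)|^2\le\mathbb E\,\big|\mathbb E\,[\,e(\Psi-\Psi')\mid\text{both copies of the rows in }V\,]\big| .$$
By (5.3), the difference $\Psi-\Psi'$ is an affine function of the rows $X_w$ with $w\notin V$. Up to sign, the coefficient of $X_w$ is row $w$ of $N\Xi\Lambda$.

By (5.1), the vector $\xi=\Xi z$ is nonzero modulo $p$ with probability at least $1-(1-\gamma)^{s-c}=1-o(1)$. In that case put $y=N\xi\bmod p$. The vector $My$ agrees with $\xi$ on $I$. So $y\ne0$ and $|My|\le s$, and (G1) gives $|y_W|>\delta n$. Row $w$ of $N\Xi\Lambda$ is nonzero whenever $y_w\ne0$. Now (5.2) shows that the inner mean is $o(1)$.

2) *Suppose $\Lambda=0$.* Then $\lambda=0$ if $p$ is odd. If $p=2$, then $\lambda$ is diagonal with entries in $\{0,2^{k-1}\}$. By (5.3) and (5.4),
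$$\Psi=\text{const}+\sum_a\varphi_a\cdot X_a,\qquad \varphi_a=\lambda_{aa}g-K\eta_a,$$
where the first term of $\varphi_a$ is absent for odd $p$. By (5.2), it suffices to find one $\varphi_a$ with more than $\delta n$ nonzero entries in $W_j$.

We use the following consequence of (G1).

$(*)$ If $\eta=p^f\eta'$ with $f<k$ and $\eta'\not\equiv0\pmod p$, then $K\eta$ is nonzero modulo $p^{f+1}$ at more than $\delta n$ vertices of $W_j$.

If $p$ is odd, some $\eta_a$ is nonzero, and $(*)$ applies.

If $p=2$ and $j=0$, then $\varphi_a=K(\lambda_{aa}v-\eta_a)$. If all the vectors $\lambda_{aa}v-\eta_a$ vanished, the character would be trivial on $\mathcal G$. So $(*)$ applies again.

Finally let $p=2$ and $j\ge1$, and choose $a$ with $(\lambda_{aa},\eta_a)\ne0$. If $\lambda_{aa}=0$ or $\eta_a\not\equiv0\pmod{2^{k-1}}$, use $(*)$. Otherwise $\varphi_a=2^{k-1}y$, where $y\equiv N\operatorname{diag}M+K\eta'\pmod 2$ for some $\eta'$. Modulo $2$, the vector $My$ agrees with $\operatorname{diag}M$ on $I$. Hence (G2) gives $|y_W|>\delta n$. ∎

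## 6 The Limiting Distribution

We can now state the main result. Recall that $n_i$ counts the vertices of $W$ whose degree is divisible by $p^i$, and that $\ell=\sup\{i:n_i\ge m\}$. For a finite abelian $p$-group $G$ put
$$\nu_{\mathbf d}(G)=\begin{cases}\mu_p(G)&\text{if $p$ is odd or $\ell\ge1$},\\ 2^{\operatorname{rk}G}\mu_2(G)&\text{if $p=2$, $\ell=0$ and }\operatorname{rk}G\equiv n_1-m+1\pmod2,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 6.1.** Fix a prime $p$ and numbers $\theta\in(0,1)$ and $\alpha\in(0,1]$. Let $n\to\infty$ with $\alpha n\le m\le n$.

(a) W.h.p. the level $\ell$ is finite and $\operatorname{rk}(p^{i-1}S)=n_i-m+1$ for all $1\le i\le\ell$.

(b) For every finite abelian $p$-group $G$,
$$\mathbb E\,\big|\,\mathbb P(p^\ell S\cong G\mid\mathbf d)-\nu_{\mathbf d}(G)\,\big|\longrightarrow0 .$$

The ranks in (a), together with the group $p^\ell S$, determine $S$ up to isomorphism.

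*Proof.* By Lemma 3.5 it suffices to work on $\mathcal E_j$ for a fixed $j\le j_0$.

1) If $j\ge1$, Lemma 4.3(b) with $\tau=0$ shows that the hypothesis of Proposition 3.3 holds w.h.p. on $\mathcal E_j$. This proves (a) and gives $p^jS\cong\operatorname{coker}\tilde L_j$. For $j=0$ this isomorphism holds by definition.

2) Choose $k$ with $p^{k-1}G=0$. Whether a matrix has cokernel $G$ then depends only on its reduction modulo $p^k$.

Fix $t\ge t_0$ and $T=\{u_0,\dots,u_t\}$. By Propositions 4.4 and 5.2, we may discard an $\mathcal F_T$-measurable part of $\mathcal E_j$ of probability $O(p^{-t/2})+o(1)$. On the remaining part, Proposition 5.3 applies and $c\le t/2$.

Condition on $\mathcal F_T$. At a cost of $o(1)$, we may replace $(Y,Z)$ in (5.3) by a Haar-random pair over $\mathbb Z_p$, subject to (5.5) if $p=2$ and $j=0$.

3) With probability at least $1-p^{c-t}$, the matrix $Y$ has rank $c$ modulo $p$. Condition on such a $Y$, and change basis so that $Y=(I\ \ 0)$.

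Condition (5.5) says that $z^{\mathsf T}Zz\equiv v\cdot Yz\pmod2$ for all $z$, and this formulation does not depend on the basis. Hence the lower $(t-c)\times(t-c)$ block $Z_{22}$ is independent of the other blocks of $Z$. It is Haar symmetric, and it is conditioned to have even diagonal precisely when $p=2$ and $j=0$.

Adding $p$ times an independent symmetric matrix preserves this distribution. By Lemma 2.5(a), the cokernel of (5.3) therefore has law $P^{\rm ev}_{t-c}$ if $p=2$ and $j=0$, and law $P_{t-c}$ otherwise.

4) In the case $p=2$, $j=0$ we also need the parity of $t-c$. Lemma 2.4 gives
$$\operatorname{rank}(M\bmod2)\equiv\mathbf 1_W^{\mathsf T}M\mathbf 1_W=\sum_wd_w\equiv n-n_1\pmod2 .$$
As $M$ has $m+n-t-1$ rows, it follows that $t-c\equiv n_1-m+1\pmod 2$.

5) By Proposition 2.3, averaging over $\mathcal F_T$ now gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E_j}\big|\mathbb P(p^jS\cong G\mid\mathbf d)-\nu_{\mathbf d}(G)\big|\Big]\le2^{\operatorname{rk}G}\sup_{h\ge t/2}|P_h(G)-\mu_p(G)|+O(p^{-t/2})+o(1).$$
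The implied constant does not depend on $t$. Let $n\to\infty$, then let $t\to\infty$, and apply Theorem 2.2. ∎

The first consequence answers (Q1) and (Q2). We write $\Phi$ for the standard normal distribution function.

**Corollary 6.2.** Put $x=(pm-n)/\sqrt{(p-1)n}$. For every finite abelian $p$-group $G$,
$$\mathbb P(S\cong G)=\begin{cases}\Phi(x)\,\mu_p(G)+o(1)&\text{if $p$ is odd},\\ \Phi(x)\,2^{\operatorname{rk}G-1}\mu_2(G)+o(1)&\text{if }p=2.\end{cases}$$

*Proof.* W.h.p., $\ell\ge1$ implies $\operatorname{rk}S\ge\omega$, by Lemma 3.5 and Theorem 6.1(a). So only the event $\ell=0$, that is $n_1<m$, contributes. By the central limit theorem it has probability $\Phi(x)+o(1)$. The binomial distribution is unimodal with maximum $O(n^{-1/2})$. Hence each parity of $n_1$ accounts for half of this probability, up to $o(1)$. Now apply Theorem 6.1(b). ∎

The second consequence answers (Q3). It follows from Theorem 6.1 and the law of large numbers for the $n_i$.

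**Corollary 6.3.** Suppose that $m/n\to\rho$, where $p^{-j-1}<\rho<p^{-j}$ and $j\ge1$. Then $p^jS$ converges in distribution to $\mu_p$. W.h.p. the group $S$ has exactly $n_i-n_{i+1}$ cyclic summands of order $p^i$ for each $1\le i<j$. It has $(p^{-j}-\rho+o(1))n$ cyclic summands of order $p^j$.

**Remark 6.4.** Take $p=2$ and $G=0$ in Corollary 6.2, and let $m/n\to\rho>1/2$. The probability that the number of spanning trees is odd, or equivalently that the binary cycle code has trivial hull, tends to
$$\frac12\prod_{i\ge0}(1-2^{-2i-1})=0.2097\ldots$$
For $m=\lfloor n/2\rfloor$ the limit is half of this value. The departure from the Erdős–Rényi value $0.4194\ldots$ has a simple source. Every cycle of a bipartite graph has even length, so the standard inner product is alternating on the cycle code.
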